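\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\AAA}{{\boldsymbol{\mathcal A}}}
\newcommand{\HHH}{{\boldsymbol H}}
\newcommand{\III}{{\boldsymbol I}}
\newcommand{\uuu}{{\boldsymbol u}}
\newcommand{\vvv}{{\boldsymbol v}}
\newcommand{\www}{{\boldsymbol w}}
\newcommand{\zzeta}{{\boldsymbol\zeta}}
\newcommand{\ssigma}{{\boldsymbol\sigma}}
\newcommand{\llambda}{{\boldsymbol\lambda}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
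\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large deviation principle for dissipative PDE's with random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jak\v si\'c, Nersesyan, Pillet, and Shirikyan proved a large deviation principle for the occupation measures of dissipative PDE's driven by bounded non-degenerate random kicks. We give a short self-contained proof of their theorem, including its uniform and process level versions. The argument rests on the observation that, for a Markov chain in a compact space, both large deviation bounds follow from the existence of the pressure alone, provided that the limit defining it is uniform in the initial point. Kifer's criterion, the eigenvectors of generalised Markov semigroups, and the uniqueness of equilibrium states are not needed.
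\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
The subject of this note is the large deviation principle (LDP) established by Jak\v si\'c, Nersesyan, Pillet, and Shirikyan~\cite{JNPS-2012,JNPS-2015} for randomly kicked dissipative systems. The basic example is the Navier--Stokes system in a smooth bounded domain $D\subset\R^2$:
\begin{equation}\label{NS}
\dot u-\nu\Delta u+\lag u,\nabla\rag u+\nabla p=\sum_{k\ge1}\delta(t-k)\eta_k(x),
\quad \diver u=0,\quad u\bigr|_{\partial D}=0.
\end{equation}
Let $H$ be the space of square-integrable divergence-free vector fields tangent to~$\partial D$. Suppose that the kicks~$\eta_k$ are bounded i.i.d.\ random variables in~$H$ that excite every mode, in the sense of Condition~(D) and relation~\eqref{nondeg} below. The values $u_k=u(k)$ then form a Markov chain with a unique stationary measure, whose support~$\aA$ is compact; see Chapter~3 in~\cite{KS-book}. For this example, the results of~\cite{JNPS-2012} read as follows.

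\begin{mta}
If the law of~$u_0$ is carried by~$\aA$, then the occupation measures $\frac1k\sum_{n=0}^{k-1}\delta_{u_n}$ satisfy the LDP, with a good convex rate function that does not depend on this law.
\end{mta}

\begin{mtb}
For the same initial laws, the measures $\frac1k\sum_{n=0}^{k-1}\delta_{(u_n,u_{n+1},\dots)}$ on the space of trajectories satisfy the LDP with a good rate function.
\end{mtb}

We shall reprove the general theorems behind these two statements; see Theorems~\ref{main} and~\ref{mainty}.

Large deviations for occupation measures of Markov processes go back to Donsker and Varadhan~\cite{DV-1975}. A very general lower bound is known for chains that are irreducible with respect to a reference measure~\cite{AN-1998}, and Gourcy~\cite{gourcy-2007} treated the Navier--Stokes system with a spatially rough noise. When the noise is smooth, that kind of irreducibility is not available, and the proof in~\cite{JNPS-2012} takes another route, which has four parts:
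\begin{itemize}
\item[(i)] Kifer's criterion~\cite{kifer-1990}, which reduces the LDP to the existence of the pressure and the uniqueness of the equilibrium state for a dense space of potentials;
\item[(ii)] a theorem of Perron--Frobenius type, which provides an eigenfunction and an eigenmeasure for a generalised Markov (or Feynman--Kac) semigroup and proves convergence to them;
\item[(iii)] the identification of equilibrium states with stationary measures of a transformed chain, by means of the Donsker--Varadhan entropy formula;
\item[(iv)] the uniform Feller property required in~(ii), which is obtained from a Lyapunov--Schmidt reduction.
\end{itemize}
In the journal version~\cite{JNPS-2015}, part~(iv) is proved by coupling. The method was then adapted to other types of noise in~\cite{JNPS-2018,nersesyan-2019,JNPS-2021}. The work closest to ours is that of Chen and Xiang~\cite{CX-2025}, who showed that uniform irreducibility and a coupling with a fixed squeezing rate suffice for the LDP. They give a new proof of~(iv) and retain the reductions through Kifer's criterion and the asymptotics of Feynman--Kac semigroups.

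Our proof dispenses with (i)--(iii). They are replaced by Proposition~\ref{p-ldp}, which says that the LDP holds as soon as the pressure exists uniformly in the initial point. Its lower bound is obtained by expanding a square and applying the Markov property. We have not found this proposition in the literature. The device used to prove it is borrowed from Blackwell's approachability theorem~\cite{blackwell-1956}, and the idea of testing a lower bound on concave functionals is due to Bryc~\cite{bryc-1990}. From~(iv) we keep only the preliminary Lipschitz estimate of Chen and Xiang, for which we give a short proof by induction. The model enters through the one-step coupling of Kuksin and Shirikyan~\cite{KS-2001}, which is also constructed below.

Apart from basic analysis and probability, the proofs of Theorems~\ref{main} and~\ref{mainty} use only Fekete's lemma and the existence of a maximal coupling. On the other hand, they say nothing about the eigenvectors and equilibrium states in~(ii) and~(iii), which are of interest in their own right.

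\medskip
Section~\ref{s1} contains the hypotheses, the statements, and an outline of the argument. Sections~\ref{s2} and~\ref{s3} concern general Markov chains in a compact space: the first derives the LDP from the existence of the pressure, and the second gives conditions for that existence. The two theorems are deduced in Sections~\ref{s4} and~\ref{s5}. The classical facts just mentioned are stated in the Appendix.

\subsection*{Notation}
For a Polish space~$X$, we write $\PP(X)$ for its Borel probability measures, with the topology of weak convergence. When~$X$ is compact, so is~$\PP(X)$, and $C(X)$ denotes the continuous real functions with the supremum norm~$\|\cdot\|_\infty$. The integral of~$f$ against~$\sigma$ is $\lag f,\sigma\rag$, and $\Lip(f)$ is the Lipschitz constant of~$f$. The closed ball of radius~$R$ about the origin of a Hilbert space~$H$ is~$B_H(R)$. In~$\R^m$, the scalar product and norm are written $x\cdot y$ and~$|x|$. Finally, $\Z_+=\{0,1,2,\dots\}$.

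\section{The model and the results}
\label{s1}
\subsection{The model}
\label{s1.1}
Let $H$ be a real separable Hilbert space with norm~$\|\cdot\|$. Given a continuous map $S:H\to H$ and i.i.d.\ random variables~$\eta_k$ in~$H$, we study the Markov chain
\begin{equation}\label{rds}
u_k=S(u_{k-1})+\eta_k,\quad k\ge1.
\end{equation}
The initial state is always independent of the kicks, and $\IP_u$ and~$\E_u$ refer to the case $u_0=u$. We write~$\KK$ for the support of the law of~$\eta_1$ and, for $B\subset H$, put
$$
\aA_0(B)=B,\qquad \aA_k(B)=S(\aA_{k-1}(B))+\KK,\quad k\ge1.
$$
The {\it domain of attainability from zero\/} is the closure~$\aA$ of $\bigcup_{k\ge0}\aA_k(\{0\})$. The following hypotheses are those of~\cite{JNPS-2012}, except that we do not ask~$S$ to be differentiable.

\medskip
{\bf (A) Regularity and stability.}
{\sl To each pair $R>r>0$ there correspond a number $C(R)$, a number $a=a(R,r)\in(0,1)$, and an integer $n_0=n_0(R,r)\ge1$ such that, for $u,v\in B_H(R)$ and $n\ge n_0$,}
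\begin{gather}
\|S(u)-S(v)\|\le C(R)\|u-v\|,\label{lip}\\
\|S^n(u)\|\le\max\{a\|u\|,r\}.\label{stab}
\end{gather}

{\bf (B) Dissipativity.}
{\sl For some $\rho>0$ and every $R\ge0$, the sets $\aA_k(B_H(R))$ lie in~$B_H(\rho)$ once~$k$ is large enough.}

\medskip
{\bf (C) Squeezing.}
{\sl For some orthonormal basis~$\{e_j\}$ of~$H$, the orthogonal projections~${\mathsf P}_N$ onto the spans~$H_N$ of $e_1,\dots,e_N$ satisfy
\begin{equation}\label{squeeze}
\|(\mathrm{Id}-{\mathsf P}_N)(S(u)-S(v))\|\le\gamma_N(R)\|u-v\|,\quad u,v\in B_H(R),
\end{equation}
where, for each $R>0$, the positive numbers $\gamma_N(R)$ decrease to zero as $N\to\infty$.}

\medskip
{\bf (D) Structure of the noise.}
{\sl In this basis, $\eta_k=\sum_{j\ge1}b_j\xi_{jk}e_j$, where $b_j\ge0$ and $\sum_jb_j^2<\infty$. The real random variables~$\xi_{jk}$ are independent, and~$\xi_{jk}$ has a Lipschitz density~$p_j$ that vanishes outside $[-1,1]$ and is positive at the origin.}

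\medskip
Under these conditions, $\aA$ is compact and invariant for~\eqref{rds}; the short proof is included in Section~\ref{s4}.

\subsection{The results}
\label{s1.2}
Let $(u_k,\IP_u)$ be a Markov family in a space~$X$, let~$Y$ be a Polish space, and let~$\{\mu_k\}$ be random probability measures on~$Y$ determined by the trajectory. A {\it good rate function\/} is a map $I:\PP(Y)\to[0,+\infty]$ whose level sets $\{I\le\alpha\}$, $\alpha<\infty$, are compact. We write $I(\Gamma)=\inf_\Gamma I$.

\begin{definition}
The sequence~$\{\mu_k\}$ satisfies the {\it LDP uniformly in $u\in X$\/}, with rate function~$I$, if for all closed $F\subset\PP(Y)$ and all open $G\subset\PP(Y)$
\begin{align}
\limsup_{k\to\infty}\frac1k\log\sup_{u\in X}\IP_u\{\mu_k\in F\}&\le-I(F),\label{ub}\\
\liminf_{k\to\infty}\frac1k\log\inf_{u\in X}\IP_u\{\mu_k\in G\}&\ge-I(G).\label{lb}
\end{align}
\end{definition}

If $u_0$ is a random point of~$X$, then $\IP\{\mu_k\in\Gamma\}$ is an average of the numbers $\IP_u\{\mu_k\in\Gamma\}$. Hence the uniform LDP implies the usual one for every initial law on~$X$, and the bounds are uniform in that law.

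Let $\HHH=H^{\Z_+}$ carry the product topology. We set
\begin{equation}\label{occ}
\zeta_k=\frac1k\sum_{n=0}^{k-1}\delta_{u_n},\qquad
\zzeta_k=\frac1k\sum_{n=0}^{k-1}\delta_{\uuu_n},\qquad \uuu_n=(u_n,u_{n+1},\dots).
\end{equation}
The next two statements contain the main theorem of~\cite{JNPS-2012} (Theorem~1.3 there), its process level version (Theorem~1.4), and their uniform versions (Theorem~1.9).

\begin{theorem}\label{main}
Assume Conditions {\rm(A)--(D)} and
\begin{equation}\label{nondeg}
b_j\ne0\quad\mbox{for all $j\ge1$}.
\end{equation}
Then $\{\zeta_k\}$ satisfies the LDP in~$\PP(\aA)$, uniformly in $u\in\aA$, with the good rate function
\begin{equation}\label{rate}
I(\sigma)=\sup_{V\in C(\aA)}\bigl(\lag V,\sigma\rag-Q(V)\bigr).
\end{equation}
Here $Q$ is the pressure defined by~\eqref{pressure} below; it is convex and $1$-Lipschitz, and $Q(C)=C$ for constants~$C$. In particular, the LDP with rate function~$I$ holds for any initial state~$u_0$ whose law is supported by~$\aA$.
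\end{theorem}

\begin{theorem}\label{mainty}
Under the same hypotheses, $\{\zzeta_k\}$ satisfies the LDP in~$\PP(\HHH)$, uniformly in $u\in\aA$, with a good rate function~$\III$ that is infinite outside a compact set.
\end{theorem}

The proofs use~\eqref{nondeg} only for $j\le N$, where~$N$ is such that $\gamma_N(R)<1$ for some ball $B_H(R)\supset\aA$. For the measures~$\zeta_k$, the fact that finitely many modes suffice is due to Chen and Xiang~\cite{CX-2025}. Theorems~A and~B are the special case in which~$S$ is the time-one map of the unforced system~\eqref{NS}. Conditions (A)--(C) are verified for that map in~\cite{KS-2000} and in Section~1.3 of~\cite{JNPS-2012}.

\subsection{Scheme of the proofs}
\label{s1.3}
Let $(X,d)$ be a compact metric space and let $(u_k,\IP_u)$ be a homogeneous Markov family in~$X$, with transition function $P_k(u,\cdot)$ and Markov operator $\PPPP f(u)=\E_uf(u_1)$. This is the setting of Sections~\ref{s2} and~\ref{s3}. For $V\in C(X)$, put $Z_0^V=1$ and
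$$
Z_k^V(u)=\E_u\exp\biggl(\,\sum_{n=0}^{k-1}V(u_n)\biggr)=\E_ue^{k\lag V,\zeta_k\rag},\quad k\ge1.
$$
Directly from the definition,
\begin{equation}\label{1lip}
\bigl|k^{-1}\log Z_k^{V_1}(u)-k^{-1}\log Z_k^{V_2}(u)\bigr|\le\|V_1-V_2\|_\infty.
\end{equation}
The argument is organised around a single property.

\begin{description}
\item[Uniform existence of the pressure.]
For each $V\in C(X)$ there is a number~$Q(V)$ such that
\begin{equation}\label{pressure}
\sup_{u\in X}\bigl|k^{-1}\log Z_k^V(u)-Q(V)\bigr|\to0\quad\mbox{as $k\to\infty$}.
\end{equation}
\end{description}

We first show that this property implies the uniform LDP. The usual proof of a lower bound tilts the whole trajectory by one potential, and it needs uniqueness of the equilibrium state to know where the tilted occupation measure goes. We cut time into blocks and use a new potential on each block, directed against the deviation from the target accumulated so far. Uniformity in~\eqref{pressure} controls the cost of a block wherever it starts.

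We then show that the property follows from irreducibility and a one-step coupling. By Fekete's lemma, $\sup Z_k^V$ and $\inf Z_k^V$ both have exponential growth rates, so it is enough to compare them along one subsequence. Finally, irreducibility and coupling are checked for~\eqref{rds}, which gives Theorem~\ref{main}, and for finite segments of its trajectories, which gives Theorem~\ref{mainty}.

\section{From the pressure to large deviations}
\label{s2}

\begin{proposition}\label{p-ldp}
Suppose that~\eqref{pressure} holds for every $V\in C(X)$. Then~$Q$ is convex and $1$-Lipschitz, $Q(C)=C$ for $C\in\R$, and~$\{\zeta_k\}$ satisfies the LDP, uniformly in $u\in X$, with the good rate function
$$
I(\sigma)=\sup_{V\in C(X)}\bigl(\lag V,\sigma\rag-Q(V)\bigr),\quad\sigma\in\PP(X).
$$
\end{proposition}

\begin{proof}
The functions $V\mapsto k^{-1}\log Z_k^V(u)$ are convex by H\"older's inequality, satisfy~\eqref{1lip}, and take the value~$C$ at the constant~$C$. These properties pass to~$Q$. Moreover, by~\eqref{1lip}, convergence~\eqref{pressure} is uniform for~$V$ in any compact subset of~$C(X)$. The function~$I$ is non-negative because $Q(0)=0$, and it is lower semicontinuous on the compact space~$\PP(X)$. Thus it is a good rate function.

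\smallskip
{\it Step~1: Upper bound}. This is the standard argument. Let~$F$ be closed and let $\beta<I(F)$. The open sets $U_V=\{\sigma:\lag V,\sigma\rag>Q(V)+\beta\}$, $V\in C(X)$, cover the compact set~$F$, so finitely many of them do. By Chebyshev's inequality and~\eqref{pressure},
$$
\sup_{u\in X}\IP_u\{\zeta_k\in U_V\}\le e^{-k(Q(V)+\beta)}\sup_{u\in X}Z_k^V(u)=e^{-\beta k+o(k)}.
$$
Summing over the finite cover and letting $\beta\uparrow I(F)$, we get~\eqref{ub}.

\smallskip
{\it Step~2: Choice of the block length}. Let~$G$ be open, let $\sigma\in G$ satisfy $I(\sigma)<\infty$, and let $\beta>I(\sigma)$. To prove~\eqref{lb}, it suffices to show that its left-hand side is at least~$-\beta$. By the definition of the weak topology, there is a continuous map $f:X\to\R^m$ such that
\begin{equation}\label{nbhd}
\lag f,\sigma\rag=0,\qquad \{\lambda\in\PP(X):|\lag f,\lambda\rag|<1\}\subset G.
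\end{equation}
Set $A=\max|f|$ and fix a number $L>\beta$. The definition of~$I$ gives $Q(\theta\cdot f)\ge-I(\sigma)>-\beta$ for all $\theta\in\R^m$. Since~\eqref{pressure} is uniform on compact sets of potentials, there is an integer $T\ge1$ such that
\begin{equation}\label{block}
Z_T^{\theta\cdot f}(v)\ge e^{-\beta T}\quad\mbox{for all $v\in X$ and $|\theta|\le2LA$}.
\end{equation}

\smallskip
{\it Step~3: Lower bound}. Fix $k\ge1$ and $u\in X$. For $0\le n\le k$, define
$$
s_n=\sum_{j=0}^{n-1}f(u_j),\qquad W_n=\exp\bigl(-L|s_n|^2/k\bigr),\qquad \theta_n=-2Ls_n/k.
$$
These variables are measurable with respect to the $\sigma$-algebra~$\FF_n$ generated by $u_0,\dots,u_n$, and $|\theta_n|\le2LA$. If $n+T\le k$, then expanding the square and using $|s_{n+T}-s_n|\le AT$, we find
$$
W_{n+T}\ge W_n\exp\bigl(\theta_n\cdot(s_{n+T}-s_n)-LA^2T^2/k\bigr).
$$
The Markov property and~\eqref{block} now give
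$$
\E_u(W_{n+T}\,|\,\FF_n)\ge W_n\,Z_T^{\theta_n\cdot f}(u_n)\,e^{-LA^2T^2/k}
\ge W_n\,e^{-\beta T-LA^2T^2/k}.
$$
Let $l=T\lfloor k/T\rfloor$. Iterating from $W_0=1$, we obtain $\E_uW_l\ge e^{-\beta k-LA^2T}$. Since $|s_k|^2-|s_l|^2\le 2Ak\,|s_k-s_l|\le2A^2Tk$, it follows that
$$
\E_uW_k\ge e^{-\beta k-3LA^2T}.
$$
On the other hand, $W_k=\exp(-Lk|\lag f,\zeta_k\rag|^2)$ never exceeds~$1$, and by~\eqref{nbhd} it is at most~$e^{-Lk}$ when $\zeta_k\notin G$. Therefore
$$
\IP_u\{\zeta_k\in G\}\ge e^{-\beta k-3LA^2T}-e^{-Lk}.
$$
As $L>\beta$, and $L$, $A$, $T$ depend on neither~$k$ nor~$u$, this is the required bound.
\end{proof}

The existence of the pressure for a single initial law would not be enough. If a chain has two states $x$ and~$y$, both absorbing, and starts from each with probability~$\frac12$, then $k^{-1}\log\E\,e^{k\lag V,\zeta_k\rag}\to\max V$. The Legendre transform of this limit vanishes on~$\PP(X)$, although~$\zeta_k$ takes only the values~$\delta_x$ and~$\delta_y$.

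\section{Existence of the pressure}
\label{s3}

\begin{proposition}\label{p-pressure}
Suppose that the Markov family has the following two properties.
\begin{description}
\item[Irreducibility.] For any $u\in X$ and any non-empty open set $B\subset X$, there is $n\ge0$ such that $P_n(u,B)>0$.
\item[Coupling.] There are $\gamma\in(0,1)$ and $C>0$ such that, for any $u,v\in X$, one can find random variables $u'$ and~$v'$ on a common probability space, with laws $P_1(u,\cdot)$ and $P_1(v,\cdot)$, for which
\begin{equation}\label{coupling}
\IP\{d(u',v')>\gamma\,d(u,v)\}\le C\,d(u,v).
\end{equation}
\end{description}
Then \eqref{pressure} holds for every $V\in C(X)$.
\end{proposition}

These hypotheses follow from those of Theorem~2.2 in~\cite{CX-2025}, so Propositions~\ref{p-ldp} and~\ref{p-pressure} reprove that criterion as well.

\begin{proof}
{\it Step~1: Reduction}. Write $Z_k=Z_k^V$, $M_k=\sup Z_k$, and $m_k=\inf Z_k$. By the Markov property,
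\begin{equation}\label{markov}
Z_{k+n}(u)=\E_u\bigl(e^{V(u_0)+\dots+V(u_{k-1})}Z_n(u_k)\bigr),
\end{equation}
so that $m_nZ_k\le Z_{k+n}\le M_nZ_k$. Thus $\log M_k$ and $-\log m_k$ are subadditive, and by Lemma~\ref{fekete} the limits
$$
Q_+(V)=\lim_{k\to\infty}\frac{\log M_k}k=\inf_{k\ge1}\frac{\log M_k}k,\qquad
Q_-(V)=\lim_{k\to\infty}\frac{\log m_k}k
$$
exist. They lie in $[-\|V\|_\infty,\|V\|_\infty]$, and we have to prove that $Q_-(V)\ge Q_+(V)$. Both limits are continuous in~$V$ by~\eqref{1lip}, and Lipschitz functions are dense in~$C(X)$, so we may take~$V$ to be Lipschitz. Subtracting a constant from~$V$, we may also assume that $Q_+(V)=0$. Then
\begin{equation}\label{normal}
M_k\ge1\quad\mbox{for all $k\ge0$},\qquad \sum_{n\ge0}\gamma^nM_n<\infty.
\end{equation}
It now suffices to find $c>0$ such that $m_k\ge c$ for infinitely many~$k$.

\smallskip
{\it Step~2: A Lipschitz estimate}. Let $C_1=C\|e^V\|_\infty+\Lip(e^V)$. We claim that, for all $u,v\in X$ and $k\ge0$,
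\begin{equation}\label{induction}
Z_k(u)-Z_k(v)\le g_k(u)\,d(u,v),\quad\mbox{where}\quad
g_k=C_1\sum_{n=0}^{k-1}\gamma^nM_{k-1-n}Z_n.
\end{equation}
This is trivial for $k=0$. Suppose it holds for some~$k$. Separating the event in~\eqref{coupling} from its complement, we get
$$
\PPPP Z_k(u)-\PPPP Z_k(v)=\E\bigl(Z_k(u')-Z_k(v')\bigr)\le\bigl(CM_k+\gamma\,\PPPP g_k(u)\bigr)\,d(u,v).
$$
Since $Z_{n+1}=e^V\PPPP Z_n$ for all~$n$, it follows that
\begin{align*}
Z_{k+1}(u)-Z_{k+1}(v)
&=e^{V(u)}\bigl(\PPPP Z_k(u)-\PPPP Z_k(v)\bigr)+\bigl(e^{V(u)}-e^{V(v)}\bigr)\PPPP Z_k(v)\\
&\le\bigl(C_1M_k+\gamma e^{V(u)}\PPPP g_k(u)\bigr)\,d(u,v)=g_{k+1}(u)\,d(u,v).
\end{align*}
This proves~\eqref{induction}. Together with~\eqref{normal}, it yields the estimate of Chen and Xiang (see Section~1.3 in~\cite{CX-2025}):
\begin{equation}\label{weaklip}
\Lip(Z_k)\le C_2\max_{n\le k}M_n,\qquad C_2=C_1\sum_{n\ge0}\gamma^nM_n.
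\end{equation}

\smallskip
{\it Step~3: Comparison along a subsequence}. There is $K>0$ such that $\Lip(Z_k)\le KM_k$ for infinitely many~$k$. Indeed, if~$\{M_n\}$ is bounded, this follows for all~$k$ from~\eqref{weaklip} and $M_k\ge1$. If it is unbounded, then $\max_{n\le k}M_n=M_k$ infinitely often.

For such~$k$, we have $Z_k\ge M_k/2\ge1/2$ on the ball of radius $1/(2K)$ about a maximum point of~$Z_k$. These points have a convergent subsequence, so there is a fixed open ball~$B$ on which $Z_k\ge1/2$ for infinitely many~$k$. For those~$k$ and all $n\ge0$, relation~\eqref{markov} with $k$ and~$n$ interchanged gives
$$
M_nZ_k(u)\ge Z_{n+k}(u)\ge\tfrac12e^{-n\|V\|_\infty}P_n(u,B).
$$
Hence
$$
Z_k(u)\ge\psi(u):=\sup_{n\ge0}\frac{e^{-n\|V\|_\infty}}{2M_n}\,P_n(u,B).
$$
The function~$\psi$ does not depend on~$k$, and it is positive by irreducibility. It is also lower semicontinuous, since~$\PPPP$ preserves Lipschitz functions by~\eqref{coupling}, and the indicator of~$B$ is an increasing limit of such functions. As~$X$ is compact, we can take $c=\min\psi>0$.
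\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{s4}
By Propositions~\ref{p-ldp} and~\ref{p-pressure}, it remains to check that~$\aA$ is compact and invariant and that the restriction of~\eqref{rds} to $X=\aA$ has the irreducibility and coupling properties. These facts are well known (see~\cite{KS-2000,KS-2001} and Section~3.2 in~\cite{KS-book}), and we prove them for completeness.

\smallskip
{\it Step~1: Compactness}. The set~$\KK$ is compact, being a closed subset of the Hilbert cube $\{\sum_jx_je_j:|x_j|\le b_j\}$. Hence each $\aA_k(\{0\})$ is compact, and~(B) shows that $\aA\subset B_H(R)$ for some $R>0$. The set $S(B_H(R))$ is bounded by~\eqref{lip}, and by~\eqref{squeeze} it lies within distance $R\gamma_N(R)$ of $S(0)+H_N$ for every~$N$. Its closure~$Y$ is therefore compact, and so is the closed set $\aA\subset\{0\}\cup(Y+\KK)$. The inclusion $S(\aA)+\KK\subset\aA$ follows from the continuity of~$S$.

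\smallskip
{\it Step~2: Irreducibility}. We have $0\in\KK$, because $p_j(0)>0$ for all~$j$ and $\sum_jb_j^2<\infty$. Let $u\in\aA$ and let~$B$ be a non-empty open subset of~$\aA$. By the definition of~$\aA$, some kicks $z_1,\dots,z_l\in\KK$ lead from~$0$ into~$B$. By continuity, there is $r>0$ such that they lead into~$B$ from every point of $\aA\cap B_H(r)$. Iterating~\eqref{stab}, we find $n\ge1$ with $\|S^n(u)\|\le r$. Thus $n$ zero kicks followed by $z_1,\dots,z_l$ lead from~$u$ into~$B$. The sequences of $n+l$ kicks that do so form a non-empty open subset of~$\KK^{n+l}$, which is the support of the law of $(\eta_1,\dots,\eta_{n+l})$. Hence $P_{n+l}(u,B)>0$.

\smallskip
{\it Step~3: Coupling}. Fix~$N$ such that $\gamma:=\gamma_N(R)<1$. The projection ${\mathsf P}_N\eta_1$ is independent of $(\mathrm{Id}-{\mathsf P}_N)\eta_1$, and by~\eqref{nondeg} it has the density $p(x)=\prod_{j\le N}b_j^{-1}p_j(x_j/b_j)$ on~$H_N$. This density is Lipschitz and compactly supported. So, for $h\in H_N$, the total variation distance between the laws of $\eta_1+h$ and~$\eta_1$ is
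$$
\frac12\int_{H_N}|p(x-h)-p(x)|\,\dd x\le C_N\|h\|.
$$
Given $u,v\in\aA$, take $h={\mathsf P}_N(S(u)-S(v))$. By Lemma~\ref{maximal} and~\eqref{lip}, there are random variables $\eta$ and~$\tilde\eta$, each distributed as~$\eta_1$, such that
$$
\IP\{\tilde\eta\ne\eta+h\}\le C_NC(R)\|u-v\|.
$$
Put $u'=S(u)+\eta$ and $v'=S(v)+\tilde\eta$. When $\tilde\eta=\eta+h$, we have $u'-v'=(\mathrm{Id}-{\mathsf P}_N)(S(u)-S(v))$, and~\eqref{squeeze} gives $\|u'-v'\|\le\gamma\|u-v\|$. This proves~\eqref{coupling}, and with it Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{mainty}}
\label{s5}
As in~\cite{JNPS-2012}, we treat finite segments of the trajectory and then pass to the projective limit. Let $\AAA\subset\HHH$ be the set of sequences $(v_0,v_1,\dots)$ with $v_0\in\aA$ and $v_j-S(v_{j-1})\in\KK$ for $j\ge1$, and let~$\aA^{(m)}$ be its projection to the first~$m$ coordinates. These sets are compact, and~$\zzeta_k$ is almost surely carried by~$\AAA$. The projection of $\ssigma\in\PP(\AAA)$ to~$\aA^{(m)}$ is denoted by~$\ssigma^{(m)}$.

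\smallskip
{\it Step~1: Finite segments}. The segments $(u_n,\dots,u_{n+m-1})$ form a Markov chain in~$\aA^{(m)}$, with transitions
$$
\vvv=(v_0,\dots,v_{m-1})\mapsto\vvv'=\bigl(v_1,\dots,v_{m-1},S(v_{m-1})+\eta\bigr).
$$
With $\gamma$ as in Section~\ref{s4}, fix $\e\in(0,1-\gamma)$ and use the metric
$$
d(\vvv,\www)=\sum_{j=0}^{m-1}\e^{m-1-j}\|v_j-w_j\|.
$$
Apply the coupling of Section~\ref{s4} to $v_{m-1}$ and~$w_{m-1}$. Outside an event of probability at most $C\|v_{m-1}-w_{m-1}\|\le C\,d(\vvv,\www)$, we get $d(\vvv',\www')\le(\e+\gamma)\,d(\vvv,\www)$. This is the coupling property.

To check irreducibility, let $\www\in\aA^{(m)}$. The last coordinate of the segment evolves according to~\eqref{rds}, so it reaches any given neighbourhood of~$w_0$ with positive probability. With positive probability, the next $m-1$ kicks are then as close as we wish to the points $w_j-S(w_{j-1})\in\KK$, $1\le j\le m-1$. By the continuity of~$S$, the segment thus reaches any neighbourhood of~$\www$ with positive probability.

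Propositions~\ref{p-ldp} and~\ref{p-pressure} therefore apply to this chain. Its occupation measure for the random initial point $(u_0,\dots,u_{m-1})$ is~$\zzeta_k^{(m)}$. Hence $\{\zzeta_k^{(m)}\}$ satisfies the LDP, uniformly in $u\in\aA$, with a good rate function~$I_m$.

\smallskip
{\it Step~2: Projective limit}. We follow Dawson and G\"artner~\cite{DG-1987}. The function
$$
\III(\ssigma)=\sup_{m\ge1}I_m(\ssigma^{(m)})
$$
is lower semicontinuous on the compact space~$\PP(\AAA)$, so it is a good rate function.

Let $G\subset\PP(\AAA)$ be open and let $\ssigma\in G$. Functions of finitely many coordinates are dense in~$C(\AAA)$, so~$G$ contains a set $\{\llambda:\llambda^{(m)}\in G_m\}$, where~$G_m$ is an open neighbourhood of~$\ssigma^{(m)}$. By Step~1, the left-hand side of~\eqref{lb} for~$\zzeta_k$ is at least $-I_m(\ssigma^{(m)})\ge-\III(\ssigma)$. This is the lower bound.

Let $F\subset\PP(\AAA)$ be closed and let $\beta<\III(F)$. For each $\ssigma\in F$, we have $I_m(\ssigma^{(m)})>\beta$ for some~$m$. By lower semicontinuity, $I_m>\beta$ on a closed neighbourhood~$F_m$ of~$\ssigma^{(m)}$. Finitely many of the neighbourhoods $\{\llambda:\llambda^{(m)}\in F_m\}$ cover~$F$. By Step~1, the probability that~$\zzeta_k$ lies in any one of them is at most $e^{-\beta k+o(k)}$, uniformly in~$u$. This gives~\eqref{ub}.

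Finally, $\PP(\AAA)$ is a compact subspace of~$\PP(\HHH)$ that almost surely contains~$\zzeta_k$. Setting $\III=+\infty$ outside it, we obtain both bounds in~$\PP(\HHH)$.\qed

\section{Appendix}
\label{s6}
We state the two classical facts used above. The first is Fekete's lemma.

\begin{lemma}\label{fekete}
If real numbers~$a_k$ satisfy $a_{k+n}\le a_k+a_n$ for all $k,n\ge1$, then $a_k/k\to\inf_{n\ge1}a_n/n$ as $k\to\infty$.
\end{lemma}

The second is the existence of a maximal coupling; see, for instance, Section~1.2 in~\cite{KS-book}.

\begin{lemma}\label{maximal}
For any Borel probability measures $\mu_1$ and~$\mu_2$ on a Polish space, there are random variables $\xi_1$ and~$\xi_2$ with these laws such that $\IP\{\xi_1\ne\xi_2\}$ equals the total variation distance $\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$, where~$\Gamma$ runs over the Borel sets.
\end{lemma}

\end{document}
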